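\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cf}{\mathrm{C}}
\newcommand{\Lt}{\mathrm{L}_2}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\te}{\tilde e}

\title{A Short Proof of Existence for the Sticky-Reflected Stochastic Heat Equation Driven by Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

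\begin{abstract}
We give a short proof of Konarovskyi's theorem that the sticky-reflected heat equation on $[0,1]$ with colored noise has a weak solution. The solution is a limit of the explicit Euler scheme in time. The discontinuous coefficients are handled by the one-dimensional It\^o formula, applied to the scheme after smoothing by the heat semigroup. The proof needs no particle system, no operator-valued quadratic variation and no infinite-dimensional It\^o formula.
\end{abstract}

\section{Introduction}

This paper concerns continuous non-negative solutions $X_t(u)$, $t\ge0$, $u\in[0,1]$, of the SPDE
\begin{equation}\label{spde}
 \frac{\partial X_t}{\partial t}=\frac12\frac{\partial^2X_t}{\partial u^2}
 +\lambda\I_{\{X_t=0\}}+f(X_t)+\I_{\{X_t>0\}}Q\dot W_t,\qquad X_0=g,
\end{equation}
under one of the boundary conditions
\begin{equation}\label{bc}
 X_t'(0)=X_t'(1)=0\ \ \text{(Neumann)},\qquad X_t(0)=X_t(1)=0\ \ \text{(Dirichlet)}.
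\end{equation}
Here $\dot W$ is a space-time white noise and $Q$ is a self-adjoint, non-negative definite Hilbert--Schmidt operator on $\Lt:=\Lt[0,1]$. The data $\lambda\in\Lt$ and $g\in\Cf[0,1]$ are non-negative, with $g(0)=g(1)=0$ in the Dirichlet case. The function $f:[0,\infty)\to[0,\infty)$ is continuous and grows at most linearly.

Equation~\eqref{spde} was introduced by Konarovskyi~\cite{Kon} as a sticky version of the reflected equations of~\cite{HP,NP}. Its scalar prototype is the equation of sticky Brownian motion,
\begin{equation}\label{sbm}
 dx(t)=\lambda\I_{\{x(t)=0\}}dt+\I_{\{x(t)>0\}}dw(t),
\end{equation}
which has a weak solution but no strong one~\cite{EP}.

The existence proof in~\cite{Kon} first solves finite systems of sticky SDEs, and obtains their tightness from the discrete heat kernel estimates of~\cite{Fun}. It then takes weak limits of operator-valued quadratic variations and extracts their square roots. Finally, it develops an It\^o formula for the $\Lt$-valued limit in order to show that the noise vanishes on the zero set. We know of no other proof. Hambly, Kreher and Starovoitovs~\cite{HKS} later treated a sticky porous medium equation with exponent at least $4$, again by spatial discretization, together with the occupation time formula.

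We keep the guiding idea of~\cite{Kon}: the noise cannot act on the zero set, and once the noise is identified, so is the drift. We turn it into a direct estimate on the Euler scheme, which makes the constructions above unnecessary. The other ingredients are classical. Euler schemes have been used for SDEs with discontinuous coefficients in~\cite{GK,Yan}, and Step~III below is the usual local time estimate. Smoothing in space to obtain It\^o's formula, and deducing positivity from it, is a standard device; see~\cite{Kry}. The tightness argument goes back to~\cite{Wal}. The step particular to this paper is Proposition~\ref{prop:key}, in which the smoothing in space and the regularization of $|y|$ are removed together, at matching scales. No result of~\cite{Kon} is used.

\subsection{Definition of solution and main result}

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\Lt$. Let $\D$ be the set of $\varphi\in\Cf^2[0,1]$ that satisfy the chosen boundary condition, and put $A\varphi=\frac12\varphi''$. For a continuous random field $Y$, let $(\F^Y_t)$ be the usual augmentation of its natural filtration.

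\begin{definition}\label{def:sol}
A continuous random field $X:[0,\infty)\times[0,1]\to[0,\infty)$ with $X_0=g$ is a \emph{weak solution} of \eqref{spde}--\eqref{bc} if, for each $\varphi\in\D$,
\[
 \langle X_t-g,\varphi\rangle-\int_0^t\Big(\langle X_s,A\varphi\rangle+\big\langle\lambda\I_{\{X_s=0\}}+f(X_s),\varphi\big\rangle\Big)ds,\qquad t\ge0,
\]
is an $(\F^X_t)$-martingale with quadratic variation $\int_0^t\|Q(\I_{\{X_s>0\}}\varphi)\|^2ds$.
\end{definition}

Choose an orthonormal basis $\{e_k\}_{k\ge1}$ of $\Lt$ with $Qe_k=\mu_ke_k$. Then $\sum_k\mu_k^2<\infty$, and we set
\[
 \chi:=\Big(\sum_{k\ge1}\mu_k^2e_k^2\Big)^{1/2}\in\Lt .
\]

\begin{theorem}[{\cite[Theorem~1.2]{Kon}}]\label{thm:main}
Suppose that
\begin{equation}\label{cond}
 \lambda\I_{\{\chi>0\}}=\lambda\quad\text{a.e.}
\end{equation}
Then \eqref{spde}--\eqref{bc} has a weak solution.
\end{theorem}

\begin{remark}
The proof shows that every limit point in distribution of the Euler scheme \eqref{coef}--\eqref{scheme} is a weak solution. It does not need the assumption $f(0)=0$ made in~\cite{Kon}.
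\end{remark}

\subsection{Key idea of passing to the limit}

We outline the argument for equation~\eqref{sbm}. Throughout, $t_n:=\lfloor nt\rfloor/n$.

{\it Step I. Approximation.} Let $dx^n=\lambda(1-\sigma^n)dt+\sigma^ndw$, where $\sigma^n(t)=\I_{\{x^n(t_n)>0\}}$. This is an explicit recursion. We allow $x^n$ to become negative.

{\it Step II. Tightness.} Along a subsequence, and on a new probability space, $x^n\to x$ locally uniformly. Hence $\sigma^n\to\I_{\{x>0\}}$ wherever $x\ne0$.

{\it Step III. The zero set.} It\^o's formula for $\sqrt{\eps+(x^n)^2}$ gives
\[
 \E\int_0^T\big(1+x^n(t)^2/\eps\big)^{-3/2}\sigma^n(t)\,dt\le C\sqrt\eps .
\]
Letting $n\to\infty$ and then $\eps\to0$, we find that $\sigma^n\to0$ in measure on $\{x=0\}$.

{\it Step IV. Identification.} The coefficients now converge in measure, so the martingale problem passes to the limit. Below zero the limit has no noise and a non-negative drift, so $x\ge0$.

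For the SPDE we run Step~III with the real semimartingale $S_\eps X^n_t(u)$, where $S_\eps$ is the heat semigroup. The smoothing produces a drift $AS_\eps X$, which Step~III tolerates if it is $o(\eps^{-1/2})$. It also displaces $X$ by $S_\eps X-X$, which is harmless if it is $o(\eps^{1/2})$. The energy estimate gives exactly these two rates.

\medskip
{\it Content of the paper.} Steps I and II are carried out in Section~\ref{sec:euler}, and Steps III and IV in Section~\ref{sec:limit}. The appendix contains a standard heat kernel bound.

\subsection{Preliminaries}

The operator $A$ has an orthonormal basis of eigenfunctions $\te_j\in\D$, with $A\te_j=-\nu_j\te_j$ and $\nu_j=\pi^2j^2/2$. They are $\sqrt2\sin\pi ju$, $j\ge1$, in the Dirichlet case, and $\te_0=1$, $\sqrt2\cos\pi ju$, $j\ge1$, in the Neumann case. Put
\[
 p_t(u,v)=\sum_je^{-\nu_jt}\te_j(u)\te_j(v),\qquad S_th(u)=\langle p_t(u,\cdot),h\rangle,\qquad t>0,
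\]
with $S_0h=h$, and $p_t=0$ for $t\le0$. The operators $S_t$ form a strongly continuous contraction semigroup on $\Lt$ that preserves non-negativity. For $\eps>0$, the operator $S_\eps$ maps $\Lt$ into $\D$, and $AS_\eps$ is bounded on $\Lt$. The function $S_tg(u)$ is continuous on $[0,\infty)\times[0,1]$.

Given independent Brownian motions $\beta_k$ and a progressive $\Lt$-valued process $h$, we write
\[
 \int_0^t\langle h_s,QdW_s\rangle:=\sum_k\mu_k\int_0^t\langle h_s,e_k\rangle\,d\beta_k(s).
\]
Its quadratic variation is $\int_0^t\|Qh_s\|^2ds$.

Let $H_T:=\Lt(\Omega\times[0,T]\times[0,1])$, with inner product $\langle\cdot,\cdot\rangle_T$ and norm $\|\cdot\|_T$. Operators on $\Lt$ act on $H_T$ in the variable $u$. The letter $C$ denotes constants that may depend on $T$, on the order of a moment and on the data, but not on $n$ or $\eps$.

Let $\Hol_T(Z)$ be the H\"older seminorm of exponent $1/8$ of a function $Z$ on $[0,T]\times[0,1]$. We use Kolmogorov's criterion in the following form~\cite[Theorem~I.2.1]{RY}. If $q>16$ and $\E|Z(z)-Z(z')|^q\le K|z-z'|^{q/4}$ on this rectangle, then $Z$ has a continuous version, and $\E\,\Hol_T(Z)^q\le C_{q,T}K$.

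The following term is adapted from~\cite{Kon}.

\begin{definition}\label{def:hs}
Let $Y$ be a continuous real random field with $Y_0=g$. Let $b,\sigma$ be $(\F_t^Y)$-progressive $\Lt$-valued processes with $0\le\sigma\le1$, and let $\sup_{t\le T}\E\|Y_t\|^2+\|b\|_T<\infty$ for all $T$. We call $Y$ a \emph{heat semimartingale with coefficients $(b,\sigma)$} if, for each $\varphi\in\D$,
\begin{equation}\label{mp}
 M_t^\varphi:=\langle Y_t-g,\varphi\rangle-\int_0^t\big(\langle Y_s,A\varphi\rangle+\langle b_s,\varphi\rangle\big)ds
\end{equation}
is an $(\F_t^Y)$-martingale with quadratic variation $V^\varphi_t:=\int_0^t\|Q(\sigma_s\varphi)\|^2ds$.
\end{definition}

\section{Euler approximation}\label{sec:euler}

\subsection{Construction of the scheme}

For $n\ge1$ define $X^n$ by
\begin{gather}
 \sigma^n_t=\I_{\{X^n_{t_n}>0\}},\qquad b^n_t=\lambda(1-\sigma^n_t)+f\big((X^n_{t_n})^+\big),\label{coef}\\
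 X^n_t(u)=S_tg(u)+\underbrace{\int_0^t\langle p_{t-s}(u,\cdot),b^n_s\rangle\,ds}_{B^n_t(u)}
 +\underbrace{\int_0^t\langle\sigma^n_s\,p_{t-s}(u,\cdot),QdW_s\rangle}_{Z^n_t(u)}.\label{scheme}
\end{gather}
If $X^n$ is known up to time $i/n$, then \eqref{coef} gives the coefficients on $[0,(i+1)/n)$, and \eqref{scheme} gives $X^n$ up to time $(i+1)/n$.

At each step the new field has a continuous version. Indeed, since $Q$ is bounded and $0\le\sigma^n\le1$, the Burkholder--Davis--Gundy inequality and Lemma~\ref{lem:kernel} give $\E|Z^n(z)-Z^n(z')|^q\le C|z-z'|^{q/4}$ on $[0,T]\times[0,1]$ for every $q\ge2$. By Kolmogorov's criterion,
\begin{equation}\label{holZ}
 \E\,\Hol_T(Z^n)^q\le C\qquad\text{for every }q\ge1 .
\end{equation}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:kernel} give
\begin{equation}\label{holB}
 \Hol_t(B^n)^2\le C\int_0^t\|b^n_s\|^2ds,\qquad t\le T .
\end{equation}

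\subsection{Tightness}

Set $m_n(t):=\max_{s\le t,\,u\in[0,1]}|X^n_s(u)|$.

\begin{proposition}\label{prop:tight}
The sequence $\{X^n\}$ is tight in $\Cf([0,\infty)\times[0,1])$, and
\begin{equation}\label{mom}
 \E\,m_n(T)^q\le C\quad\text{for every }q\ge1,\qquad \|b^n\|_T\le C .
\end{equation}
Each $X^n$ is a heat semimartingale with coefficients $(b^n,\sigma^n)$.
\end{proposition}

\begin{proof}
We have $\|b_s^n\|\le C(1+m_n(s))$ and $B^n_0=Z^n_0=0$. Thus \eqref{scheme} and \eqref{holB} imply
\[
 m_n(t)^2\le C\Big(1+\Hol_T(Z^n)^2+\int_0^tm_n(s)^2ds\Big),\qquad t\le T .
\]
By Gronwall's lemma and \eqref{holB} again,
\[
 m_n(T)+\Hol_T(B^n)\le C\big(1+\Hol_T(Z^n)\big).
\]
Together with \eqref{holZ}, this gives \eqref{mom} and, by the Arzel\`a--Ascoli theorem, tightness.

Test \eqref{scheme} against $\te_j$ and use the stochastic Fubini theorem:
\[
 \langle X^n_t,\te_j\rangle=e^{-\nu_jt}\langle g,\te_j\rangle+\int_0^te^{-\nu_j(t-s)}\big(\langle b^n_s,\te_j\rangle\,ds+\langle\sigma^n_s\te_j,QdW_s\rangle\big).
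\]
So for $\varphi=\te_j$ the process \eqref{mp} equals $\int_0^t\langle\sigma^n_s\varphi,QdW_s\rangle$. This identity extends to all $\varphi\in\D$, because the partial sums $\varphi_m$ of the eigenfunction expansion of $\varphi$ satisfy $\varphi_m\to\varphi$ and $A\varphi_m\to A\varphi$ in $\Lt$. The process \eqref{mp} is adapted to $(\F^{X^n}_t)$, so it is a martingale for this filtration too.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to a new probability space on which $X^n\to X$ locally uniformly, almost surely. Define $\sigma^n$ and $b^n$ there by \eqref{coef}. They are fixed non-anticipating functions of $X^n$, so Proposition~\ref{prop:tight} remains valid. Fix $T>0$. By \eqref{mom},
\begin{equation}\label{convX}
 \E\max_{t\le T,\,u\in[0,1]}|X^n_t(u)-X_t(u)|^2\to0 ,
\end{equation}
and in particular $X^n\to X$ in $H_T$. Almost surely $X^n_{t_n}(u)\to X_t(u)$ for all $(t,u)$. Therefore
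\begin{equation}\label{offzero}
 \sigma^n\to\I_{\{X>0\}}\quad\text{a.e. on }\{X\ne0\}.
\end{equation}

\subsection{Smoothing of heat semimartingales}

We will apply the next formula three times, with three different functions $F$.

\begin{lemma}\label{lem:ito}
Let $Y$ be a heat semimartingale with coefficients $(b,\sigma)$, let $\eps>0$, and put $U=S_\eps Y$. If $F\in\Cf^2(\R)$ and $F''$ is bounded, then
\begin{equation}\label{ito}
\begin{split}
 \E\big\langle F(U_T)-F(S_\eps g),1\big\rangle&=\big\langle F'(U),AU+S_\eps b\big\rangle_T\\
 &\quad+\frac12\sum_k\mu_k^2\big\langle F''(U),(S_\eps(\sigma e_k))^2\big\rangle_T .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $u$ and take $\varphi=p_\eps(u,\cdot)\in\D$ in \eqref{mp}. This shows that $U_t(u)$ is a real continuous semimartingale with drift $AU_t(u)+S_\eps b_t(u)$, whose quadratic variation has density
\[
 \|Q(\sigma_t\varphi)\|^2=\sum_k\mu_k^2\langle\sigma_t\varphi,e_k\rangle^2=\sum_k\mu_k^2\big(S_\eps(\sigma_te_k)(u)\big)^2 .
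\]
Apply the one-dimensional It\^o formula to $F(U_t(u))$. For fixed $\eps$ the density above is bounded, and $|U_t(u)|+|AU_t(u)|+|S_\eps b_t(u)|$ is at most a constant times $\|Y_t\|+\|b_t\|$, uniformly in $u$. Since $F'$ grows at most linearly, the stochastic integral has mean zero and the other terms are integrable in $(\omega,u)$. Take expectations and integrate over $u$.
\end{proof}

\begin{lemma}\label{lem:rates}
As $\eps\to0$,
\[
 \eps^{1/2}\|AS_\eps X\|_T\to0\qquad\text{and}\qquad\eps^{-1/2}\|S_\eps X-X\|_T\to0 .
\]
\end{lemma}

\begin{proof}
Formula \eqref{ito} for $X^n$ and $F(y)=y^2$ gives
\[
 -2\langle S_\eps X^n,AS_\eps X^n\rangle_T\le\|g\|^2+2\|X^n\|_T\|b^n\|_T+T\sum_k\mu_k^2\le C .
\]
Put $c_j=\E\int_0^T\langle X_t,\te_j\rangle^2dt$. Letting $n\to\infty$, we get $\sum_j\nu_je^{-2\eps\nu_j}c_j\le C$ for every $\eps$, so $\sum_j\nu_jc_j<\infty$. By Parseval's identity,
\[
 \eps\|AS_\eps X\|_T^2+\eps^{-1}\|S_\eps X-X\|_T^2=\sum_{j\ge1}\nu_jc_j\,\rho(\eps\nu_j),
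\]
where $\rho(x)=xe^{-2x}+(1-e^{-x})^2/x\le2\min(x,1)$. The sum tends to zero by dominated convergence.
\end{proof}

\subsection{Convergence of the indicators}

\begin{proposition}\label{prop:key}
We have $\sigma^n\to\I_{\{X>0\}}$ in measure on $\Omega\times[0,T]\times\{\chi>0\}$.
\end{proposition}

\begin{proof}
Let $G=\{X=0,\ \chi>0\}$. By \eqref{offzero} and since $\sigma^n\ge0$, it suffices to prove that $\langle\sigma^n,\I_G\rangle_T\to0$. The sequence $\{\sigma^n\}$ is bounded in $H_T$, so it is enough to show that each of its weak limit points $\sigma$ vanishes a.e. on $G$. We work along a subsequence converging weakly to $\sigma$, and note that $0\le\sigma\le1$.

Take $F(y)=\sqrt{\eps+y^2}$. Then
\[
 |F'|\le1,\qquad F''(y)=\eps^{-1/2}\psi(y/\sqrt\eps)^2,\qquad\text{where }\psi(x)=(1+x^2)^{-3/4}.
\]
Fix $k$, apply \eqref{ito} to $X^n$, and keep only the $k$-th of the non-negative terms in the sum. Using $|F'|\le1$, we obtain
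\[
 \frac{\mu_k^2}{2\sqrt\eps}\Big\|\psi\Big(\frac{S_\eps X^n}{\sqrt\eps}\Big)S_\eps(\sigma^ne_k)\Big\|_T^2
 \le\E\|X^n_T-g\|+\sqrt T\big(\|b^n\|_T+\|AS_\eps X^n\|_T\big).
\]

First let $n\to\infty$ with $\eps$ fixed. The sequence $\sigma^ne_k$ is bounded in $H_T$ and converges to $\sigma e_k$ against bounded test functions, hence weakly. Therefore $S_\eps(\sigma^ne_k)\to S_\eps(\sigma e_k)$ weakly. The factors $\psi(S_\eps X^n/\sqrt\eps)$ are bounded by $1$ and converge a.e., so the products also converge weakly. Weak lower semicontinuity of the norm, \eqref{mom} and \eqref{convX} give
\begin{equation}\label{key}
 \mu_k^2\Big\|\psi\Big(\frac{S_\eps X}{\sqrt\eps}\Big)S_\eps(\sigma e_k)\Big\|_T^2\le C\sqrt\eps\,\big(1+\|AS_\eps X\|_T\big).
\end{equation}

Now let $\eps\to0$. By Lemma~\ref{lem:rates}, the right-hand side of \eqref{key} tends to zero. By the same lemma, on the set $\{X=0\}$ we have
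\[
 \frac{S_\eps X}{\sqrt\eps}=\frac{S_\eps X-X}{\sqrt\eps}\to0\quad\text{in measure}.
\]
Moreover $\psi(0)=1$ and $S_\eps(\sigma e_k)\to\sigma e_k$ in $H_T$. Fatou's lemma yields $\mu_k^2\|\I_{\{X=0\}}\sigma e_k\|_T^2=0$. Summing over $k$ gives $\|\I_{\{X=0\}}\sigma\chi\|_T=0$, so $\sigma=0$ a.e. on $G$.
\end{proof}

\subsection{Proof of the existence theorem}

Put $\sigma:=\I_{\{X>0\}}$ and $b:=\lambda(1-\sigma)+f(X^+)$.

\medskip
{\bf I.} We show that $X$ is a heat semimartingale with coefficients $(b,\sigma)$. Fix $\varphi\in\D$. By Proposition~\ref{prop:key} and dominated convergence,
\[
 \I_{\{\chi>0\}}(\sigma^n-\sigma)h\to0\quad\text{in }H_T\qquad\text{for every }h\in\Lt .
\]
With $h=\lambda$, condition \eqref{cond} gives $\lambda\sigma^n\to\lambda\sigma$ in $H_T$. The functions $f((X^n_{t_n})^+)$ converge pointwise to $f(X_t^+)$ and have bounded fourth moments by \eqref{mom}. Hence $b^n\to b$ in $H_T$. Next, every $\mu_ke_k$ vanishes a.e. on $\{\chi=0\}$, so $Qh=Q(\I_{\{\chi>0\}}h)$ for all $h\in\Lt$. Taking $h=\varphi$ above, we get $Q(\sigma^n\varphi)\to Q(\sigma\varphi)$ in $H_T$.

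Let $M^n,V^n$ and $M,V$ be the processes in Definition~\ref{def:hs} formed from $(X^n,b^n,\sigma^n)$ and $(X,b,\sigma)$, respectively. By these convergences and \eqref{convX}, for every $t\le T$,
\[
 \E|M^n_t-M_t|^2\to0,\qquad\E|V^n_t-V_t|\to0 .
\]
Let $s<t\le T$, and let $\Phi$ be a bounded continuous function on $\Cf([0,s]\times[0,1])$. The identity
\[
 \E\big[\Phi(X^n)(N^n_t-N^n_s)\big]=0
\]
holds for $N^n=M^n$ and for $N^n=(M^n)^2-V^n$, and it passes to the limit in both cases. As $T$ is arbitrary, $M$ and $M^2-V$ are martingales for the natural filtration of $X$. Being continuous, they are also $(\F^X_t)$-martingales. This proves the claim.

\medskip
{\bf II.} We show that $X\ge0$. Let $F\in\Cf^2(\R)$ vanish on $[0,\infty)$ and satisfy $F''(y)=\min(|y|,1)$ for $y<0$. Then $F'\le0$, and $F>0$ on $(-\infty,0)$. Apply \eqref{ito} to $X$, with $U=S_\eps X$. Since $g\ge0$ and $b\ge0$, we have $F(S_\eps g)=0$ and $F'(U)S_\eps b\le0$. Integration by parts gives
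\[
 \langle F'(U_t),AU_t\rangle=-\tfrac12\big\langle F''(U_t),(U_t')^2\big\rangle\le0 ,
\]
because at the endpoints either $U_t'=0$ or $F'(U_t)=F'(0)=0$. Consequently
\[
 \E\langle F(S_\eps X_T),1\rangle\le\frac12\sum_k\mu_k^2\big\langle F''(S_\eps X),(S_\eps(\sigma e_k))^2\big\rangle_T .
\]
Each inner product on the right is at most $T$. As $\eps\to0$ it converges to
\[
 \E\int_0^T\big\langle F''(X_t),\I_{\{X_t>0\}}e_k^2\big\rangle\,dt=0 ,
\]
since $F''(S_\eps X)\to F''(X)$ boundedly in measure and $S_\eps(\sigma e_k)\to\sigma e_k$ in $H_T$. Dominated convergence in $k$ and Fatou's lemma give $\E\langle F(X_T),1\rangle=0$. This holds for every $T$, and $X$ is continuous, so almost surely $X\ge0$ everywhere.

\medskip
It follows that $b=\lambda\I_{\{X=0\}}+f(X)$. By part I, the field $X$ satisfies Definition~\ref{def:sol}, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Auxiliary statement}

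The following bound is classical; compare~\cite[Chapter~3]{Wal}.

\begin{lemma}\label{lem:kernel}
For $t,t'\in[0,T]$ and $u,u'\in[0,1]$,
\[
 \int_0^T\|p_{t-s}(u,\cdot)-p_{t'-s}(u',\cdot)\|^2ds\le C\big(|t-t'|^{1/2}+|u-u'|\big).
\]
\end{lemma}

\begin{proof}
Put $h=|t-t'|$ and $r=\sqrt h+|u-u'|$. By Parseval's identity the left-hand side equals $\sum_jI_j$, where
\[
 I_j=\int_0^T\Big(\I_{\{s<t\}}e^{-\nu_j(t-s)}\te_j(u)-\I_{\{s<t'\}}e^{-\nu_j(t'-s)}\te_j(u')\Big)^2ds .
\]
In the Neumann case $I_0=h\le\sqrt T\,r$. For $j\ge1$, separate the increment in space from the increment in time and integrate the exponentials:
\[
 I_j\le\frac{(\te_j(u)-\te_j(u'))^2}{\nu_j}+\frac{4(1-e^{-\nu_jh})}{\nu_j}\le C\min(j^{-2},r^2).
\]
Finally, $\sum_{j\ge1}\min(j^{-2},r^2)\le\int_0^\infty\min(x^{-2},r^2)\,dx=2r$.
\end{proof}

\end{document}
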